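\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dk}{\frac{d^4k}{(2\pi)^4}}

\begin{document}

\title{Vacuum Noise and the Search for\\ Non-Lagrangian Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the generalized Maxwell equations that serve as a test theory in quantum gravity phenomenology. For conserved sources they contain fifteen coefficients beyond the Standard Model Extension, known as the skewon. Six of these can be invisible in the propagation of light. We require only that the equations describe the mean field of some homogeneous, causal quantum system, whose other degrees of freedom may be unknown. If the equations hold exactly and have no non-derivative term, we prove that the skewon vanishes. If they hold approximately in some range of four-momenta, the field must carry a noise of first order in the skewon. We determine the minimal level of this noise and the rate at which it creates electron--positron pairs in empty space. Published event counts of KamLAND and Super-Kamiokande then bound all fifteen coefficients simultaneously by $10^{-65}$ and $10^{-73}$, respectively. The best earlier limits, which are classical, are of order $10^{-35}$ for nine coefficients and, in a restricted model, $10^{-19}$ for the other six.
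\end{abstract}

\section{Introduction and preliminary remarks}

\subsection{The search for non-Lagrangian effects}

Tests of Lorentz invariance in electrodynamics are usually analyzed with a Lagrangian, that of the Standard Model Extension (SME) \cite{KM}. It is not clear that a low energy limit of quantum gravity has such a form. If unobserved degrees of freedom of space--time act as an environment, the observed fields may obey equations that do not follow from any action for these fields alone.

A test theory which allows for this was presented by Amelino-Camelia, L\"ammerzahl, Macias and M\"uller \cite{ALMM}, on the basis of \cite{LMM}. They generalized the Maxwell equations directly and found an antisymmetric tensor $Z^{\mu\nu}$ which is absent from the SME and survives all their conditions on the propagation of light. They concluded that other experiments are needed to establish Lorentz invariance. Our aim is to show that suitable experiments have already been carried out, and that they cover the whole non-Lagrangian part of the constitutive tensor.

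\subsection{The present status}

This part is the skewon of Hehl, Obukhov and Rubilar \cite{HOR}, a traceless tensor $S_{\mu\nu}$. It has nine symmetric components, and six antisymmetric ones which are equivalent to $Z^{\mu\nu}$. In \cite{ALMM} the latter are arranged in two vectors $\bm\zeta$ and $\hat{\bm\zeta}$. To our knowledge the situation is as follows.

\begin{itemize}
\item The symmetric components amplify or damp light. From the spectrum of the cosmic microwave background, Ni bounded them by a few times $10^{-35}$ \cite{Ni14}.

\item If the Lagrangian part is exactly that of Maxwell theory, the antisymmetric components cause birefringence at second order \cite{OH} and are bounded by about $10^{-19}$ \cite{Ni15}. In the same setting, Itin has argued against the skewon on the ground of superluminal propagation \cite{Itin}.

\item A second order change of the Lagrangian part cancels this birefringence exactly. The result is the electrodynamics of an asymmetric metric \cite{LW,Ni15}, to which the preceding limit does not apply. Ni constrained the variation of one quadratic combination of its six coefficients and left the rest open \cite{Ni15}.

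\item For $\bm\zeta$, Ref.~\cite{ALMM} estimates a limit of $10^{-14}$ from spectroscopy and proposes a SQUID experiment at the level $2.7\cdot10^{-17}$. It gives no limit on $\hat{\bm\zeta}$.
\end{itemize}

\subsection{The strategy}

All these arguments treat the field as classical. The real electromagnetic field is not classical, and quantum theory relates the response of a field to its fluctuations. We shall see that a skewon always amplifies one circular polarization of {\it virtual} photons, even when it has no effect on real ones. An amplifier must also emit spontaneously. The emission rate is linear in the skewon, and it requires neither a source nor an incident wave.

The ingredients of this argument have a long history. The relation between response and commutator goes back to Peierls and Kubo \cite{Peierls,Kubo}, and the minimal noise of an amplifier to Haus and Mullen and to Caves \cite{HM,Caves}. The separation of a response into gain and loss channels is used in the quantum optics of amplifying media \cite{RW,Oue}. That dissipation must be accompanied by noise has been stressed for Lorentz violation \cite{Parentani} and for open effective theories of light \cite{ACP}. Particle emission from the vacuum has been used against ghost fields \cite{CJM}, and underground detectors against the noise of collapse models \cite{Donadi}.

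What we add is the analysis of the generalized Maxwell equations by these means. It leads to three results:
\begin{itemize}
\item a no-go theorem for the exact equations, without any expansion in the coefficients (Sec.~\ref{Sec:Exact});
\item an optimal lower bound on the noise for approximately valid equations, and the resulting rate of pair creation (Secs.~\ref{Sec:Noise}--\ref{Sec:Pairs});
\item simultaneous laboratory limits on all fifteen coefficients, which do not require the Lagrangian part to be that of Maxwell theory (Sec.~\ref{Sec:Lab}).
\end{itemize}

\section{The test theory}

\subsection{The model}

We use Heaviside--Lorentz units with $\hbar=c=1$ and the metric $\eta={\rm diag}(+,-,-,-)$. Plane waves are $e^{-ikx}$ with $k^\mu=(\omega,\bm k)$, and $s=k^2$. The equations of \cite{ALMM} are
\begin{equation}
dF=0\,,\qquad
\lambda^{\mu\nu\rho\sigma}\partial_\nu F_{\rho\sigma}+\chi^{\mu\rho\sigma}F_{\rho\sigma}=j^\mu\,,
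\label{GME}
\end{equation}
with real constant coefficients, antisymmetric in $\rho\sigma$. In terms of a potential they read $L^{\mu\sigma}(k)A_\sigma=j^\mu$, where
\begin{equation}
L^{\mu\sigma}(k)=-2\lambda^{\mu\nu\rho\sigma}k_\nu k_\rho-2i\chi^{\mu\rho\sigma}k_\rho\,.
\end{equation}
In Maxwell theory $L^{\mu\nu}=k^\mu k^\nu-s\,\eta^{\mu\nu}$. We make two requirements.
\begin{itemize}
\item The equations can be solved for $\dot{\bm E}$. This means that the spatial block of the quadratic part of $L$ is invertible at $k=(1,\bm 0)$, which is true for all small deviations from Maxwell theory.
\item Every conserved current is an admissible source. This is appropriate when $j$ is the current that defines the field through the Aharonov--Bohm phase, as in \cite{LMM}.
\end{itemize}

For generic $k$ the matrix $L$ has rank three, because $Lk=0$ and its spatial block is invertible. Its range contains the three-dimensional space of conserved amplitudes, and so is equal to it. Hence $k_\mu L^{\mu\nu}=0$ identically.

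For the linear part of $L$ this says that $\chi^{\mu\rho\sigma}$ is totally antisymmetric. This part is then Hermitian, and it is the Carroll--Field--Jackiw term. The quadratic part is real and annihilates $k$ from both sides, so its symmetric and antisymmetric parts do so separately. We may therefore write
\begin{equation}
L=L_{\rm H}+B\,,
\end{equation}
where $L_{\rm H}$ is Hermitian and $B$ is real, antisymmetric and quadratic in $k$. The first term follows from a gauge invariant action and is the photon sector of the minimal SME \cite{KM}. The dual of $B$ is a polynomial 2-form whose wedge product with $k$ vanishes. By the exactness of the Koszul complex it equals $k\wedge V(k)$ with $V$ linear in $k$, that is,
\begin{equation}
B^{\mu\nu}(k)=\epsilon^{\mu\nu\rho\sigma}k_\rho\,S_{\sigma\tau}k^\tau\,.
\label{skewon}
\end{equation}
The trace of $S$ drops out and is set to zero. A traceless $S$ is determined by $B$, and it is the skewon.

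With the help of $dF=0$, the $Z$ terms of \cite{ALMM} take the form
\begin{equation}
B^{\mu\nu}=\tfrac32\left(s\,Z^{\mu\nu}-Z^{\mu\rho}k_\rho k^\nu-k^\mu k_\rho Z^{\rho\nu}\right).
\label{Zterm}
\end{equation}
This is (\ref{skewon}) with $S_{\mu\nu}=\pm\frac34\epsilon_{\mu\nu\rho\sigma}Z^{\rho\sigma}$. Up to signs, $\hat\zeta_i=S_{i0}$ and $\zeta^i=\frac12\epsilon_{ijk}S_{jk}$.

We measure the size of the skewon in the laboratory frame by
\begin{equation}
\|S\|=\max\left\{|S^0{}_0|,\ |(S^i{}_0)|,\ |(S^0{}_j)|,\ \|(S^i{}_j)\|\right\},
\label{norm}
\end{equation}
with the Euclidean norm for the two vectors and the operator norm for the matrix. This number is invariant under rotations. It bounds every component of $S$, and also $|\bm\zeta|$ and $|\hat{\bm\zeta}|$.

\subsection{Effects off the light cone}

The expression (\ref{Zterm}) vanishes between polarizations orthogonal to a null vector $k$. This is why $Z^{\mu\nu}$ has no first order effect on the dispersion relation.

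The situation is different for timelike $k=\sqrt s\,u$. In the rest frame of $k$, a conserved current has no time component and $A_0$ is pure gauge. Thus $L$ reduces to a $3\times3$ matrix, which in Maxwell theory is $s$ times the unit matrix. The skewon adds $B^{ij}=\pm s\,\epsilon_{ijl}v^l$, where
\begin{equation}
v^\mu=S^\mu{}_\nu u^\nu-(S_{\rho\sigma}u^\rho u^\sigma)\,u^\mu
\label{vdef}
\end{equation}
is orthogonal to $u$. With $|v|=(-v^\mu v_\mu)^{1/2}$ we find that
\begin{equation}
\frac{L-L^\dagger}{2i}=-iB\qquad\text{has the eigenvalues}\qquad 0\,,\quad +s|v|\,,\quad -s|v|\,.
\label{eigen}
\end{equation}
One circular polarization about $v$ is absorbed and the opposite one is amplified. No choice of $L_{\rm H}$ alters this.

\subsection{The quantum framework}

Since (\ref{GME}) has no Lagrangian, we do not attempt to quantize it. Instead we ask which quantum systems can have it as the equation for their mean field. The system consists of the electromagnetic field and of any unknown degrees of freedom. The known charged particles are not included in it, because they make up the source $j$.

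Test currents are $j^\mu=\partial_\nu M^{\mu\nu}$ with an antisymmetric Schwartz function $M$. This covers all conserved Schwartz currents whose spectrum avoids $k=0$. Our assumptions are the following.

\begin{description}
\item[(Q1) Unitarity.] The system is in a state $\Psi$, where a mixed state is replaced by a purification. A real current $j$ acts through a unitary scattering operator $U[j]$, with $U[0]=1$ and with $U[j]\Psi$ twice continuously differentiable in $j$. The field in the presence of $j$, averaged with a test current $f$, is
\begin{equation}
A_j(f)=i\,U[j]^\dagger\,\partial_fU[j]\,,
\label{field}
\end{equation}
where $\partial_f$ is the derivative in the direction $f$. We write $A(f)$ for its value at $j=0$.

\item[(Q2) Homogeneity and causality.] The correlation function and the linear response,
\begin{equation}
W(f,h)=\langle A(f)A(h)\rangle\,,\qquad
R(f,h)=\partial_h\langle A_j(f)\rangle\big|_{j=0}\,,
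\end{equation}
are translation invariant tempered distributions. The response does not precede its source in laboratory time.
\end{description}

For the usual interaction Hamiltonian $\int j^\mu A_\mu\,d^3x$, Eq.~(\ref{field}) is just the Heisenberg field $\int f^\mu A_\mu\,d^4x$. We take electrons to couple through this same interaction. We assume neither Lorentz invariance, nor canonical commutation relations, nor that $\Psi$ is Gaussian or has lowest energy.

\section{Quantum predictions}

\subsection{Response and fluctuations}

From (\ref{field}) we have $\langle A_j(f)\rangle=i\langle U[j]\Psi,\partial_fU[j]\Psi\rangle$. One more derivative at $j=0$ gives
\begin{equation}
R(f,h)=i\,W(h,f)+i\langle\Psi,\partial_h\partial_fU\,\Psi\rangle\,.
\end{equation}
The last term is symmetric in $f$ and $h$, and so
\begin{equation}
W(f,h)-W(h,f)=i\,\bigl(R(f,h)-R(h,f)\bigr)\,.
\label{Peierls}
\end{equation}

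With $\hat f(k)=\int f\,e^{ikx}d^4x$ and real $f$, we write $R(f,h)=\int\dk\,\hat f^\dagger G(k)\hat h$. We define $W(k)$ in the same way and put $N(k)=W(-k)^T$. Then (\ref{Peierls}) becomes
\begin{equation}
W(k)-N(k)=C(k)\,,\qquad C=i\,(G-G^\dagger)\,.
\label{commutator}
\end{equation}
For a complex test current $h$,
\begin{equation}
\|A(h)\Psi\|^2=\int\dk\,\hat h^\dagger W\hat h\,,\qquad
\|A(\bar h)\Psi\|^2=\int\dk\,\hat h^\dagger N\hat h\,.
\label{positivity}
\end{equation}
By the Bochner--Schwartz theorem, $W$ and $N$ are therefore locally finite measures with values in the positive semidefinite matrices, when written as forms in the amplitude of $M$.

For $\omega>0$, the matrix $W$ governs processes in which the source gives energy to the field, and $N$ those in which it receives energy. We call $N$ the noise. In a ground state, such as the vacuum of ordinary electrodynamics, it vanishes for $\omega>0$.

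\subsection{The exact equations}\label{Sec:Exact}

We first suppose that the linear response obeys (\ref{GME}) exactly, with $\chi^{\mu\rho\sigma}=0$. The coefficients need not be small.

Let $\ell(k)=(L^{ij})$ be the spatial block of $L$ in the laboratory frame, and let $D=\det\ell$. This is a real homogeneous polynomial with $D(1,\bm0)\ne0$. Let $T(k)$ be the map that sends a bivector $M$ to the 3-vector $M^{i\nu}k_\nu$. We define the $6\times6$ matrix
\begin{equation}
X(k)=T^T\ell^{-1}T\,,
\end{equation}
which is real, rational and homogeneous of degree zero.

Let $\mathcal G$ be the response $G$ written as a form in $M$. The homogeneous equations give $\omega F_{\mu\nu}=k_\mu F_{0\nu}-k_\nu F_{0\mu}$. So $\omega F$ is the field of the potential $A'_\nu=iF_{0\nu}$, which has no time component, and the inhomogeneous equations give $\ell A'=\omega\bm j$. Multiplying by the adjugate of $\ell$, we obtain
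\begin{equation}
\omega D\,\mathcal G=\omega\,T^T\operatorname{adj}(\ell)\,T\,.
\label{polyid}
\end{equation}
Only multiplications by polynomials were used, so this is an identity between distributions. We now study the antisymmetric part $X-X^T$ as a function of $\omega$ at fixed $\bm k$.

\paragraph{Complex frequencies}
Because the response is retarded and tempered, $\mathcal G$ extends holomorphically to ${\rm Im}\,\omega>0$, with values in the distributions in $\bm k$. The extension still obeys (\ref{polyid}).

Let $\omega_*$ be a zero of $D(\,\cdot\,,\bm k_*)$ in the upper half plane. Take a small circle in this half plane that encloses $\omega_*$ and no other zero. For $\bm k$ near $\bm k_*$ there is no zero of $D$ on the circle, so $\mathcal G=X$ there. Cauchy's theorem gives
\begin{equation}
\oint\omega^nX(\omega,\bm k)\,d\omega=0\,,\qquad n=0,1,2,\dots
\end{equation}
This holds as a distribution in $\bm k$, and hence by continuity at $\bm k_*$. So the principal part of $X$ at $\omega_*$ vanishes. Thus $X$ has no poles in the upper half plane and, being real, none in the lower one.

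\paragraph{Real frequencies}
Outside the null set $\omega D=0$, the measure $W-N$ has the density $i(X-X^T)$, by (\ref{commutator}) and (\ref{polyid}). Since $W$ and $N$ are locally finite, $X-X^T$ is locally integrable on $\mathbb R^4$. By Fubini's theorem it is locally integrable in $\omega$ for almost every $\bm k$. A rational function with this property has no real poles.

\paragraph{High frequencies}
For almost every $\bm k$, then, $X-X^T$ is a polynomial in $\omega$. It is bounded, because $X(\omega,\bm k)=X(1,\bm k/\omega)$ tends to $X(1,\bm0)$ as $\omega\to\infty$. Hence $X-X^T$ equals a matrix $X_0$ which does not depend on $k$.

If $D(k)\neq0$ and $M^{\mu\nu}k_\nu=0$, then $TM=0$ and so $X_0M=0$. Choose four linearly independent covectors with $D\ne0$, and let $e_a$ be the dual basis. Each bivector $e_a\wedge e_b$ is annihilated by one of the four covectors. These bivectors form a basis, so $X_0=0$.

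For $\omega\neq0$ the map $T$ is onto, and it follows that $\ell$ is symmetric. Thus $B^{ij}=0$, and $B^{\mu\nu}k_\nu=0$ then gives $B=0$. We have proved:

\begin{quote}
{\bf Result 1.} {\it If a system satisfies {\rm(Q1)} and {\rm(Q2)}, and its linear response obeys {\rm(\ref{GME})} with $\chi^{\mu\rho\sigma}=0$, then $S=0$.}
\end{quote}

In particular, the electrodynamics of an asymmetric metric is not the exact mean field theory of any such system, although it has a single light cone and no birefringence.

\subsection{The minimal noise}\label{Sec:Noise}

A test theory is not expected to be exact, and corrections near the light cone can evade Result 1. For the comparison with experiment we need a statement that tolerates them. From now on we also admit the Carroll--Field--Jackiw term.

Let $\Omega$ be a bounded open set whose closure lies inside the forward light cone. For $k\in\Omega$, all matrices, traces and norms refer to the rest frame of $k$. We replace the exact equations by a weaker assumption.

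\begin{description}
\item[(Q3) Approximate validity.] In $\Omega$ the response $G(k)$ is continuous and invertible. Its inverse is $K=L+\Delta$, where
\begin{equation}
\|K\|\le(1+\delta)\,s\,,\qquad \frac{\Delta-\Delta^\dagger}{2i}\le\varepsilon\,s\,.
\end{equation}
\end{description}

Here $\Delta$ collects whatever the test theory omits, and $\varepsilon\geq0$ bounds the omitted absorption. The test theory itself has $\varepsilon=0$. Hermitian corrections enter only through $\delta$. No field equation is assumed outside $\Omega$.

The singular parts of the measures $W$ and $N$ are positive and can only increase the rates considered below. We therefore let $W$ and $N$ denote the densities of their absolutely continuous parts, which obey (\ref{commutator}) almost everywhere. Since both are positive, every unit vector $y$ satisfies
\begin{equation}
\tr N\ \ge\ y^\dagger Ny\ \ge\ -y^\dagger Cy\,.
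\end{equation}
Moreover,
\begin{equation}
C=2\,G\,\Gamma\,G^\dagger\,,\qquad \Gamma=\frac{K-K^\dagger}{2i}\le-iB+\varepsilon s\,.
\end{equation}
Let $x$ be a unit eigenvector of $-iB$ for the eigenvalue $-s|v|$ in (\ref{eigen}), and take $y=K^\dagger x/|K^\dagger x|$. Then
\begin{equation}
-y^\dagger Cy=-\frac{2\,x^\dagger\Gamma x}{|K^\dagger x|^2}\ \ge\ \frac{2s\,(|v|-\varepsilon)}{|K^\dagger x|^2}\,.
\end{equation}
Using $|K^\dagger x|\le(1+\delta)s$ and $\tr N\geq0$, we arrive at:

\begin{quote}
{\bf Result 2.} {\it Under {\rm(Q1)--(Q3)}, almost everywhere in $\Omega$,}
\begin{equation}
\tr N(k)\ \ge\ \frac{2\,\max(|v|-\varepsilon,\,0)}{(1+\delta)^2\,s}\,.
\label{noise}
\end{equation}
\end{quote}

The noise is of first order in the skewon, and it is present off the light cone.

\subsection{A model with minimal noise}

We now show that (Q1)--(Q3) can be satisfied for every small $S$, and that (\ref{noise}) is optimal to leading order. For a frequency $\omega_0>0$, consider the response
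\begin{equation}
G_{\mu\nu}(k)=-\frac{\eta_{\mu\nu}}{(\omega+i0)^2-\bm k^2}-\frac{B_{\mu\nu}(k)}{\bigl[(\omega+i\omega_0)^2-\bm k^2\bigr]^2}\,.
\label{model}
\end{equation}
It is retarded. The second denominator has modulus at least $\omega_0^4$, so $C$ is a tempered measure. It satisfies $C(-k)=-C(k)^T$.

Split $C=C_+-C_-$ pointwise into positive and negative parts. In $\Omega$ and $-\Omega$ use the scalar product of the rest frame of $k$, and elsewhere the Euclidean product of bivectors in the laboratory frame. Put $W=C_+$. Then $N=C_-$, and (\ref{commutator}) holds.

Let $\phi$ be the generalized free field with two-point function $W$, and let $\Psi$ be its Fock vacuum. Its commutator is the number $i(R(f,h)-R(h,f))$. For the unitary operators
\begin{equation}
U[j]=\exp\left(-i\phi(j)-\tfrac i2R(j,j)\right)
\end{equation}
the Baker--Campbell--Hausdorff formula gives $A_j(f)=\phi(f)+R(f,j)$. Thus (Q1) and (Q2) hold with the response (\ref{model}).

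In $\Omega$ we have $K=s+B+\Delta$, where $\Delta/s$ is of order $\|S\|(\omega_0/\omega+\|S\|)$. So (Q3) holds, and $\varepsilon/\|S\|$ is as small as we like for small $\omega_0$ and $S$. To leading order $C$ has the eigenvalues $0$ and $\pm2|v|/s$. Hence $\tr N=2|v|/s$, which is equality in (\ref{noise}).

\subsection{Pair creation}\label{Sec:Pairs}

Timelike noise with $s>4m^2$, where $m$ is the electron mass, creates electron--positron pairs. We calculate the rate to lowest order in the fine structure constant $\alpha=e^2/4\pi$.

The matrix element of the Dirac current between the vacuum and a pair with momenta $p$ and $p'$ is $\mathcal J^\mu e^{ikx}$, with $k=p+p'$. The corresponding component of the final state is $-iA(\mathcal Je^{ikx})\Psi$. By (\ref{positivity}), its squared norm per unit volume and time is $\mathcal J^TN(k)\bar{\mathcal J}$. This includes the sum over all final states of the field and of the unknown degrees of freedom.

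The sum over spins is
\begin{equation}
\sum\mathcal J^\mu\bar{\mathcal J}^\nu=4e^2\left(p^\mu p'^\nu+p^\nu p'^\mu-\tfrac12 s\,\eta^{\mu\nu}\right).
\end{equation}
In the rest frame of $k$, its angular average is $\frac43e^2(s+2m^2)\delta^{ij}$. The two-particle phase space is $(1-4m^2/s)^{1/2}/8\pi$. The number of pairs per unit volume and time with total momentum in $\Omega$ therefore satisfies
\begin{equation}
P\ \geq\ \frac{2\alpha}{3}\int_\Omega\dk\,s\,\kappa(s)\,\tr N(k)\,,\qquad
\kappa(s)=\left(1+\frac{2m^2}{s}\right)\sqrt{1-\frac{4m^2}{s}}\,,
\end{equation}
with equality if the noise has no singular part. Inserting (\ref{noise}), we get
\begin{equation}
P\ \ge\ \frac{4\alpha}{3(1+\delta)^2}\int_\Omega\dk\,\kappa(s)\,\max(|v|-\varepsilon,\,0)\,.
\label{rate}
\end{equation}
The unknown degrees of freedom no longer appear on the right-hand side.

\section{Controlled laboratory experiments}\label{Sec:Lab}

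\subsection{Sensitivity to the fifteen coefficients}

Write $k=\omega(1,\bm\beta)$, so that $d^4k=\omega^3d\omega\,d^3\beta$. We choose for $\Omega$ the region
\begin{equation}
\omega_1<\omega<\omega_2\,,\qquad|\bm\beta|<\beta_0<1\,,
\end{equation}
with $s_1=(1-\beta_0^2)\,\omega_1^2>4m^2$. The function $\kappa$ is increasing, because $\kappa^2=1-12m^4/s^2-16m^6/s^3$. Thus $\kappa\geq\kappa(s_1)$ in $\Omega$.

The quantity $|v|$ depends only on $\bm\beta$. In the Appendix we show that its average over the ball $|\bm\beta|<\beta_0$ obeys
\begin{equation}
\langle|v|\rangle\ \ge\ \frac{\beta_0^2}{5}\,\|S\|\,.
\label{average}
\end{equation}
So the coefficients cannot cancel one another. The integration of (\ref{rate}) now gives:

\begin{quote}
{\bf Result 3.} {\it Under {\rm(Q1)--(Q3)} and to lowest order in $\alpha$,}
\begin{equation}
P\ \ge\ \frac{\kappa(s_1)}{(1+\delta)^2}\,\frac{\alpha\beta_0^3}{36\pi^3}\,\bigl(\omega_2^4-\omega_1^4\bigr)\left(\frac{\beta_0^2}{5}\,\|S\|-\varepsilon\right).
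\label{main}
\end{equation}
\end{quote}

We take $\beta_0=0.9$ and $\omega_1\ge8$~MeV, for which $\kappa(s_1)>0.99$. We allow $\delta\le0.01$, which is far more than the existing limits on the SME coefficients permit. We also allow $\varepsilon\le0.05\,\|S\|$, so that the test theory has to describe its own non-Lagrangian effect only to about five percent of $\|S\|$. With $1\;{\rm MeV}^4=1.98\cdot10^{53}\;{\rm cm^{-3}\,s^{-1}}$, Eq.~(\ref{main}) yields
\begin{equation}
P\ \ge\ 1.0\cdot10^{47}\;{\rm cm^{-3}\,s^{-1}}\times\frac{\omega_2^4-\omega_1^4}{{\rm MeV}^4}\;\|S\|\,.
\label{numerical}
\end{equation}

The rotation of the Earth does not change $\|S\|$, and the effect of its orbital velocity is negligible. The detector material is also irrelevant, since $\sqrt s$ is far above its plasma frequency.

\subsection{Underground detectors}

A pair created inside a neutrino detector is a contained electromagnetic event of total energy $\omega$. We subtract no background and attribute {\it every} recorded event to pair creation. We have not simulated the detectors. We assume instead that at least half of the pairs created in the fiducial volume would pass the selection. This is a cautious figure, as both selections are designed to keep nearly all contained electron events.

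\paragraph{KamLAND}
The $^8$B solar neutrino analysis \cite{KamLAND} found 299 events with reconstructed energy between 5.5 and 20~MeV. The exposure after all cuts was 123 kton-days, in a scintillator of density $0.78\;{\rm g/cm^3}$. This corresponds to $1.36\cdot10^{16}\;{\rm cm^3\,s}$. The scintillator registers the kinetic energy of the pair and the annihilation photons, so the range $8\;{\rm MeV}<\omega<16\;{\rm MeV}$ lies well within the analysis window.

At 95\% confidence level the expected number of events is below 330. Hence $P<4.9\cdot10^{-14}\;{\rm cm^{-3}\,s^{-1}}$. On the other hand, (\ref{numerical}) gives $P\ge6.1\cdot10^{51}\,\|S\|\;{\rm cm^{-3}\,s^{-1}}$. We conclude that
\begin{equation}
\|S\|<10^{-65}\qquad(\text{8--16 MeV})\,.
\end{equation}

\paragraph{Super-Kamiokande}
In 1489 days, Super-Kamiokande I recorded about $1.2\cdot10^4$ fully contained events of all types in its fiducial mass of 22.5~kton of water \cite{SK}. The exposure is $2.89\cdot10^{18}\;{\rm cm^3\,s}$. We use the range $0.3\;{\rm GeV}<\omega<1\;{\rm GeV}$ and allow for $1.3\cdot10^4$ events.

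This gives $P<9.0\cdot10^{-15}\;{\rm cm^{-3}\,s^{-1}}$, while (\ref{numerical}) gives $P\ge9.9\cdot10^{58}\,\|S\|\;{\rm cm^{-3}\,s^{-1}}$. Therefore
\begin{equation}
\|S\|<10^{-73}\qquad(\text{0.3--1 GeV})\,.
\label{SKbound}
\end{equation}
Table~\ref{Tab:limits} compares this with the earlier limits.

\begin{table}[t]
\centering
\caption{Limits on the non-Lagrangian coefficients. The entries marked with an asterisk require the Lagrangian part to be that of Maxwell theory. The last column rests on (Q1)--(Q3).\label{Tab:limits}}
\medskip
\begin{tabular}{lcccc}\hline
Coefficients & \# & Ref.~\cite{ALMM} & Refs.~\cite{Ni14,Ni15} & Eq.~(\ref{SKbound})\\ \hline
$S_{(\mu\nu)}$ & 9 & $10^{-32}$ & few $\times\,10^{-35}\,{}^*$ & $10^{-73}$\\
$\bm\zeta$ & 3 & $10^{-14}$ (estimate) & $10^{-19}\,{}^*$ & $10^{-73}$\\
$\hat{\bm\zeta}$ & 3 & none & $10^{-19}\,{}^*$ & $10^{-73}$\\ \hline
\end{tabular}
\end{table}

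\subsection{Planck-scale suppressed terms}

The derivation of (\ref{noise}) treats each $k$ separately, so it also applies to terms with higher derivatives. As an example, let $S$ and $\varepsilon$ be multiplied by $(\omega/E_{\rm P})^n$, where $n$ is even and $E_{\rm P}=1.22\cdot10^{19}$~GeV. This describes a real local operator with $n$ additional time derivatives. In (\ref{main}) one only has to replace
\begin{equation}
\omega_2^4-\omega_1^4\quad\longrightarrow\quad\frac{4}{4+n}\,\frac{\omega_2^{4+n}-\omega_1^{4+n}}{E_{\rm P}^n}\,.
\end{equation}
For $n=2$ the Super-Kamiokande count gives $\|S\|<3\cdot10^{-35}$. A skewon of this form is thus excluded by more than thirty orders of magnitude even if it is suppressed by two powers of the Planck energy.

\subsection{The scope of the limits}

Limits as small as these should be read together with their assumptions.

\begin{itemize}
\item They use quantum theory, in the form (Q1) and (Q2). The limits of \cite{Ni14,Ni15} do not, and they keep their value as purely classical tests.

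\item They refer to the stated energy ranges. In the test theory the coefficients are constant, but a skewon that is switched off below these energies would not be constrained.

\item They require that the gain is not cancelled by an absorption from outside the test theory. A passive environment would supply such an absorption, and it would then be at least as large as the skewon term at every $k$ in $\Omega$. In that case (\ref{GME}) would miss an effect as large as the one it describes. Eq.~(\ref{main}) displays this possibility through $\varepsilon$. The absorption of virtual photons by ordinary charged particles does not belong to $\Delta$, since it is the process by which the noise is detected.

\item They concern conserved sources. We have not derived limits on the charge non-conserving parts of $\chi^{\mu\rho\sigma}$ considered in \cite{ALMM}.
\end{itemize}

\section{Summary and outlook}

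For conserved sources, the generalized Maxwell equations differ from the photon sector of the SME by fifteen coefficients. Classically, six of them can escape the observations of light propagation. In a quantum theory none of them is hidden, because each makes the vacuum amplify virtual photons. Without non-derivative terms, the exact equations are compatible with a homogeneous and causal quantum system only if all fifteen vanish. Approximately valid equations imply pair creation at a rate bounded from below by (\ref{main}).

Existing event counts then place the coefficients below $10^{-73}$. Under the stated assumptions, this improves the best earlier limits by 38 orders of magnitude for the symmetric components and by 54 for the antisymmetric ones. It also covers the asymmetric metric model, which had remained open. At this accuracy, tests within the SME are sufficient for the whole constitutive tensor of \cite{ALMM}.

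Further progress is possible without new apparatus. The minimal pair spectrum rises as $\omega^3$, whereas the atmospheric neutrino background falls. A spectral analysis at higher energies should therefore give still stronger limits. It would also be of interest to apply the same reasoning to non-Lagrangian terms in the generalized Dirac equation.

\appendix
\section{The average over pair velocities}

Here we prove (\ref{average}). Let $u=\gamma(1,\bm\beta)$ with $\gamma=(1-\beta^2)^{-1/2}$. Subtracting a multiple of $u$ from $S^\mu{}_\nu u^\nu$, we obtain the vector $\gamma(0,\bm w)$, where
\begin{equation}
\bm w=\bm a+Q\bm\beta-(\bm r\cdot\bm\beta)\bm\beta\,,\qquad
a^i=S^i{}_0\,,\quad Q^i{}_j=S^i{}_j-S^0{}_0\,\delta^i_j\,,\quad r_j=S^0{}_j\,.
\end{equation}
By (\ref{vdef}), $v$ is the projection of this vector orthogonal to $u$. Therefore
\begin{equation}
|v|^2=\gamma^2|\bm w|^2+\gamma^4(\bm\beta\cdot\bm w)^2\ \ge\ |\bm w|^2\,.
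\end{equation}

Let $\bm n=\bm\beta/|\bm\beta|$, let $\bm t$ be a constant unit vector, and let $O$ be an orthogonal matrix. On the ball $|\bm\beta|<\beta_0$ we have $\langle n_in_j\rangle=\frac13\delta_{ij}$, $\langle n_i\beta_j\rangle=\frac14\beta_0\delta_{ij}$ and $\langle\beta_i\beta_j\rangle=\frac15\beta_0^2\delta_{ij}$. Averages of odd functions vanish. It follows that
\begin{align}
\bigl\langle(\bm t-(\bm t\cdot\bm n)\bm n)\cdot\bm w\bigr\rangle&=\tfrac23\,\bm t\cdot\bm a\,,\\
\bigl\langle(O\bm n)\cdot\bm w\bigr\rangle&=\tfrac14\beta_0\tr(O^TQ)\,,\\
\bigl\langle(\bm t-3(\bm t\cdot\bm n)\bm n)\cdot\bm w\bigr\rangle&=\tfrac25\beta_0^2\;\bm t\cdot\bm r\,.
\end{align}
The three vectors that multiply $\bm w$ have lengths at most 1, 1 and 2. Maximizing over $\bm t$ and $O$, we find
\begin{equation}
|\bm a|\le\frac32\,\langle|v|\rangle\,,\qquad
\|Q\|_1\le\frac4{\beta_0}\,\langle|v|\rangle\,,\qquad
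|\bm r|\le\frac5{\beta_0^2}\,\langle|v|\rangle\,,
\end{equation}
where $\|Q\|_1$ is the sum of the singular values of $Q$.

Since $S$ is traceless, $S^0{}_0=-\frac14\tr Q$ and $S^i{}_j=Q^i{}_j-\frac14(\tr Q)\,\delta^i_j$. Hence $|S^0{}_0|\le\frac14\|Q\|_1$ and $\|(S^i{}_j)\|\le\frac54\|Q\|_1$. For $\beta_0<1$, all four entries of (\ref{norm}) are thus at most $5\langle|v|\rangle/\beta_0^2$, which is (\ref{average}).

\begin{thebibliography}{99}

\bibitem{KM} V.A. Kosteleck\'y and M. Mewes, Phys. Rev. D {\bf 66}, 056005 (2002); Phys. Rev. D {\bf 80}, 015020 (2009).

\bibitem{ALMM} G. Amelino-Camelia, C. L\"ammerzahl, A. Macias and H. M\"uller, {\it The search for quantum gravity signals}, arXiv:gr-qc/0501053.

\bibitem{LMM} C. L\"ammerzahl, A. Macias and H. M\"uller, Phys. Rev. D {\bf 71}, 025007 (2005), arXiv:gr-qc/0501048.

\bibitem{HOR} F.W. Hehl, Yu.N. Obukhov and G.F. Rubilar, {\it On a possible new type of a T odd skewon field linked to electromagnetism}, arXiv:gr-qc/0203096.

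\bibitem{Ni14} W.-T. Ni, {\it Skewon field and cosmic wave propagation}, arXiv:1312.3056.

\bibitem{OH} Yu.N. Obukhov and F.W. Hehl, {\it On possible skewon effects on light propagation}, arXiv:physics/0409155.

\bibitem{Ni15} W.-T. Ni, {\it Spacetime structure and asymmetric metric from the premetric formulation of electromagnetism}, arXiv:1411.0460.

\bibitem{Itin} Y. Itin, {\it Skewon no-go theorem}, arXiv:1310.8314.

\bibitem{LW} I.V. Lindell and K.H. Wall\'en, J. Electromagn. Waves Appl. {\bf 18}, 957 (2004).

\bibitem{Peierls} R.E. Peierls, Proc. R. Soc. Lond. A {\bf 214}, 143 (1952).

\bibitem{Kubo} R. Kubo, J. Phys. Soc. Jpn. {\bf 12}, 570 (1957).

\bibitem{HM} H.A. Haus and J.A. Mullen, Phys. Rev. {\bf 128}, 2407 (1962).

\bibitem{Caves} C.M. Caves, Phys. Rev. D {\bf 26}, 1817 (1982).

\bibitem{RW} C. Raabe and D.-G. Welsch, Eur. Phys. J. Special Topics {\bf 160}, 371 (2008), arXiv:0710.2867.

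\bibitem{Oue} D. Oue, J. Opt. {\bf 28}, 073501 (2026), arXiv:2602.22429.

\bibitem{Parentani} R. Parentani, {\it Constructing QFT's wherein Lorentz invariance is broken by dissipative effects in the UV}, arXiv:0709.3943.

\bibitem{ACP} S. Ag\"u\'{\i} Salcedo, T. Colas and E. Pajer, JHEP {\bf 03}, 138 (2025), arXiv:2412.12299.

\bibitem{CJM} J.M. Cline, S. Jeon and G.D. Moore, Phys. Rev. D {\bf 70}, 043543 (2004).

\bibitem{Donadi} S. Donadi {\it et al.}, Nature Phys. {\bf 17}, 74 (2021).

\bibitem{KamLAND} S. Abe {\it et al.} (KamLAND Collaboration), Phys. Rev. C {\bf 84}, 035804 (2011), arXiv:1106.0861.

\bibitem{SK} Y. Ashie {\it et al.} (Super-Kamiokande Collaboration), Phys. Rev. D {\bf 71}, 112005 (2005), arXiv:hep-ex/0501064.

\end{thebibliography}

\end{document}
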